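\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[]{Small weights and the equivariant spectrum of toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dryden, Guillemin and Sena-Dias states that the equivariant spectrum of a generic toric K\"ahler orbifold determines its labeled moment polytope, up to translation and sign. We give a short proof that needs no equivariant trace expansion. We interpolate the spectrum from integer weights to real ones and let the weight tend to zero. The Cauchy--Schwarz inequality and one test function then show that the lowest eigenvalue measures the shadows of the polytope. The labels come from the ordinary Weyl law.
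\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a torus $\bbT^n=\bbR^n/2\pi\bbZ^n$ acts by isometries on a closed Riemannian orbifold, each eigenspace of the Laplacian $\Delta$ splits into weight spaces. The resulting pairs $(\lambda,\alpha)\in\bbR\times\bbZ^n$ of an eigenvalue and a weight, counted with multiplicity, form the \emph{equivariant spectrum}. Miguel Abreu \cite{Ab1} asked whether the moment polytope of a toric K\"ahler manifold can be recovered from the eigenvalues alone. Emily Dryden, Victor Guillemin and Rosa Sena-Dias \cite{dgs1,dgs2} took up the following variant.

\begin{question}
Can the moment polytope of a toric K\"ahler manifold or orbifold be recovered from its equivariant spectrum?
\end{question}

The main theorem of \cite{dgs2} answers this for \emph{generic} toric orbifolds, those whose polytope has no parallel facets and no subpolytopes (Definition \ref{defn:generic}). Our purpose is to give a simpler proof of it, under the same hypotheses.

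\begin{thm}\label{main_theorem}
Let $\orb$ be a generic toric orbifold, with a fixed torus action and any toric K\"ahler metric. Its equivariant spectrum determines its labeled moment polytope $P$ up to translation and up to the two choices $\pm P$. It therefore determines the equivariant symplectomorphism type of $\orb$ up to two choices.
\end{thm}

\noindent As in \cite{dgs2}, the reconstruction takes the absence of parallel facets as given. The precise assertion is that every toric K\"ahler orbifold without parallel facets which has the equivariant spectrum of $\orb$ has a translate of $P$ or $-P$ as its labeled polytope.

The proof in \cite{dgs2} extends to orbifolds Harold Donnelly's expansion \cite{Don} of the heat trace twisted by an isometry, and this requires a parametrix and an analysis of the singular strata. A second proof \cite{dgs3}, for the unlabeled polytope, rests on a semi-classical trace formula for large weights, obtained by stationary phase. We use small weights instead, and the only spectral asymptotics we import is the leading term of Weyl's law. The following result, which needs no genericity, takes the place of the trace formulas.

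\begin{thm}\label{thm:shadow}
Let $\orb$ be a toric K\"ahler orbifold whose moment polytope has facets with unit normals $\nn_1,\dots,\nn_d$ and volumes $\nu_1,\dots,\nu_d$. The equivariant spectrum of $\orb$ determines the function
\[
\beta(\alpha)=\sum_{i=1}^d\nu_i\,|\alpha\cdot\nn_i|,\qquad \alpha\in\bbR^n.
\]
\end{thm}

\noindent By Cauchy's projection formula, $\beta(\alpha)$ is $2|\alpha|$ times the volume of the shadow of $P$, its orthogonal projection to $\alpha^\perp$. Since $\beta$ does not involve the labels, it also separates facet volumes from labels, which the leading heat coefficient does not do (Remark \ref{rem:heat}).

Several ideas are borrowed. The reduction of $\Delta$ to a Schr\"odinger operator on $P$ appears in \cite{dgs3,SD}. Interpolation in the weight is Regge's method of complex angular momentum \cite{Regge}; see \cite{DN} for its use in inverse problems. Non-integer weights are Aharonov--Bohm fluxes, whose ground states are studied in two dimensions in \cite{CPS}, for example. Our lower bound for the eigenvalue follows the pattern of Modica and Mortola \cite{MM}, and the metrics $g_s$ in \S\ref{sec:mainthm} are Cheeger deformations \cite{Ch}. The last step, from unsigned normals and facet volumes to the polytope, is that of \cite{dgs2}. What appears to be new is Lemma \ref{lem:small} and its application to this problem.

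Section \ref{sec:back} lists the standard facts about toric orbifolds that we use. Theorem \ref{thm:shadow} is proved in \S\ref{sec:small}. In \S\ref{sec:mainthm} we recover the labels, prove Theorem \ref{main_theorem}, and check that the genericity condition is open and dense.

\section{Background on toric K\"ahler orbifolds}\label{sec:back}

A \emph{toric orbifold} is a compact connected symplectic orbifold $\orb^{2n}$ with an effective Hamiltonian $\bbT^n$-action. Its moment image is a simple polytope
\[
P=\{x\in\bbR^n:\ \ell_i(x):=m_i\,u_i\cdot x-c_i\ge0,\ \ i=1,\dots,d\}.
\]
Here $u_i\in\bbZ^n$ is the primitive inward normal to the facet $F_i$, and the \emph{label} $m_i$ is the order of the orbifold group over the relative interior of $F_i$.

\begin{thm}\cite{LT}\label{thm:LT}
Two toric orbifolds are equivariantly symplectomorphic if and only if their labeled polytopes are translates of each other.
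\end{thm}

Write $\nn_i=u_i/|u_i|$, let $\nu_i$ be the Euclidean volume of $F_i$, and call $w_i=\nu_i\nn_i$ the \emph{area vector} of $F_i$. The divergence theorem gives $\sum_i w_i=0$.

\begin{defn}\cite{dgs2}\label{defn:generic}
The polytope $P$ \emph{has no subpolytopes} if $\sum_{i\in I}w_i\ne0$ for each proper nonempty $I\subset\{1,\dots,d\}$. If moreover no two facets are parallel, then $P$ and $\orb$ are \emph{generic}.
\end{defn}

This forces $n\ge2$. (For $n=1$ the ordinary spectrum already gives the length of $P$ and its two labels \cite[\S5]{dggw}.)

A \emph{toric K\"ahler metric} is an invariant K\"ahler metric $g$ whose K\"ahler form is the given symplectic form. Such metrics have the following description in action-angle coordinates. We write $A(v,v)=\bar v^{\,t}Av$ for a symmetric matrix $A$, and $\nabla$ for the Euclidean gradient.

\begin{thm}\cite{Gu}, \cite[Thm.~2]{Ab2}, \cite[\S\S1.3--1.4]{ACGT}\label{thm:metric}
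The part of $\orb$ over the interior $P^\circ$ has full measure and is equivariantly identified with $P^\circ\times\bbT^n$ in such a way that
\[
g=G(dx,dx)+H(d\theta,d\theta),\qquad G=\operatorname{Hess}\psi,\quad H=G^{-1},
\]
for some $\psi\in C^\infty(P^\circ)$. Moreover:
\begin{enumerate}
\item $H$ and $\psi-\frac12\sum_i\ell_i\log\ell_i$ extend smoothly to $P$;
\item on the relative interior of $F_i$, $\ \ker H=\bbR u_i$ and $\nabla\big(H(u_i,u_i)\big)=2u_i/m_i$.
\end{enumerate}
\end{thm}

In particular the Riemannian measure is $dx\,d\theta$. There are also constants $C,c>0$ with
\begin{equation}\label{eqn:bounds}
H(u_i,u_i)\le C\ell_i,\qquad H\ge c\,\dist(x,\partial P)\,\mathrm{Id}.
\end{equation}
The first bound holds because $H(u_i,u_i)$ is smooth and vanishes on $F_i$, and the second because (1) gives $\|G\|=O(1/\min_i\ell_i)$.

\begin{thm}[Weyl's law \cite{Fa}]\label{thm:Weyl}
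On a closed oriented Riemannian orbifold $\orb^{2n}$, the number of eigenvalues of $\Delta$ below $\Lambda$ is asymptotic to $\Vol(\orb)\Lambda^n/((4\pi)^n n!)$ as $\Lambda\to\infty$.
\end{thm}

Thus the spectrum of a toric K\"ahler orbifold determines $\Vol(P)=(2\pi)^{-n}\Vol(\orb)$.

\section{Eigenvalue asymptotics for small weights}\label{sec:small}

Fix $\alpha\in\bbZ^n\setminus\{0\}$ and put $V=G(\alpha,\alpha)$. Since $H$ is bounded, $V$ has a positive lower bound. For real $z>0$ consider the quadratic form
\[
q_z(f)=\int_P\big(H(\nabla f,\nabla f)+z^2V|f|^2\big)\,dx .
\]
Any two of these forms are comparable, so their closures from $C_c^\infty(P^\circ)$ have a common domain $\dom\subset L^2(P)$. Let $L_z$ be the positive self-adjoint operator associated with $(q_z,\dom)$, and let
\[
\lambda(z)=\inf\{q_z(f): f\in\dom,\ \|f\|_{L^2}=1\}
\]
be the bottom of its spectrum. The first lemma says that $L_z$ is the Laplacian in weight $z\alpha$ whenever $z$ is an integer.

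\begin{lemma}\label{lem:domain}
Every bounded, locally Lipschitz function $f$ on $P^\circ$ with $q_1(f)<\infty$ lies in $\dom$. For each integer $k\ge1$, the operator $L_k$ is unitarily equivalent to the restriction of $\Delta$ to functions of weight $k\alpha$.
\end{lemma}

\begin{proof}
We use the usual logarithmic cutoff. Take a smooth $\eta:\bbR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set $\chi_j=\prod_i\eta(-j^{-1}\log\ell_i)\in C_c^\infty(P^\circ)$. Then $\chi_j\to1$ pointwise, and by \eqref{eqn:bounds}
\[
\int_PH(\nabla\chi_j,\nabla\chi_j)\,dx\le\frac{C'}{j^2}\sum_i\int_{P\cap\{e^{-2j}\le\ell_i\le e^{-j}\}}\frac{dx}{\ell_i}=O(1/j).
\]
Hence $q_1(f-\chi_jf)\to0$. Each $\chi_jf$ lies in $\dom$ by mollification, so $f\in\dom$.

Up to a constant factor, $f\mapsto f(x)e^{\sqrt{-1}\,k\alpha\cdot\theta}$ is a unitary map from $L^2(P)$ onto the functions of weight $k\alpha$, and it carries $q_k$ to the Dirichlet integral of $g$. It sends $C_c^\infty(P^\circ)$ to smooth functions on $\orb$. By the first assertion, every smooth function of weight $k\alpha$ comes from $\dom$. The two closed forms therefore agree.
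\end{proof}

\begin{lemma}\label{lem:interp}
The equivariant spectrum determines $\lambda(z)$ for every real $z>0$.
\end{lemma}

\begin{proof}
The operator $K=L_1^{-1/2}$ maps $L^2(P)$ isometrically onto $(\dom,q_1)$. Define a self-adjoint operator $0\le B\le1$ by $\langle Bv,v\rangle=\int_PV|Kv|^2dx$. Then $q_z(Kv)=\langle(1-B+z^2B)v,v\rangle$, so
\[
L_z^{-1}=KR(z)K,\qquad R(z)=(1-B+z^2B)^{-1}.
\]
For $b\in[0,1]$ and complex $z$ with $\re z>0$,
\[
|1-b+z^2b|\ \ge\ |z|\,\re\big((1-b)z^{-1}+bz\big)\ \ge\ \min(|z|^{-1},|z|)\,\re z .
\]
Thus $R(z)$ is holomorphic for $\re z>0$, and $\|R(z)\|\le|z|$ for $\re z>1$.

Fix an integer $N>n$. By Lemma \ref{lem:domain} and Weyl's law, $\tr K^{2N}<\infty$. For bounded operators $R_j$, H\"older's inequality for traces \cite[Thm.~2.8]{Simon} gives $|\tr\prod_{j=1}^N(KR_jK)|\le\tr(K^{2N})\prod_j\|R_j\|$. Hence
\[
\zeta_N(z)=\tr\big((KR(z)K)^N\big)
\]
is holomorphic for $\re z>0$, and $z^{-N}\zeta_N(z)$ is bounded for $\re z>1$. By Lemma \ref{lem:domain} the equivariant spectrum gives the values $\zeta_N(k)=\tr L_k^{-N}$ for $k=2,3,\dots$.

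A bounded holomorphic function on $\re z>1$ is determined by its values at these integers. Indeed, $z\mapsto1-2/z$ maps the half-plane onto the unit disk and $\sum 2/k=\infty$, whereas the zeros $a_k$ of a nonzero bounded holomorphic function on the disk satisfy $\sum(1-|a_k|)<\infty$ \cite[Thm.~15.23]{Rudin}. So $\zeta_N$ is determined for $\re z>1$, and then for $\re z>0$ by analytic continuation. For real $z>0$ we have $\zeta_N(z)=\tr L_z^{-N}$, and therefore $\lambda(z)=\lim_{N\to\infty}\zeta_N(z)^{-1/N}$.
\end{proof}

We may now let the weight tend to zero. The metric disappears in the limit because $G$ and $H$ are inverse to each other.

\begin{lemma}\label{lem:small}
$\displaystyle\lim_{z\to0^+}\frac{\lambda(z)}{z}=\frac{\beta(\alpha)}{\Vol(P)}$.
\end{lemma}

\begin{proof}
Write $\partial_\alpha=\alpha\cdot\nabla$. For the upper bound, let $y=\partial_\alpha\psi$. Then $\nabla y=G\alpha$, so $H(\nabla y,\nabla y)=V=\partial_\alpha y$. For $f=e^{-z|y|}$ this gives
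\[
q_z(f)=2z^2\int_Pe^{-2z|y|}\,\partial_\alpha y\,dx .
\]
The function $y$ increases along each chord of $P$ in the direction $\alpha$, so each chord contributes at most $2z^2|\alpha|\int_\bbR e^{-2z|y|}dy=2z|\alpha|$. Integrating over the shadow of $P$, we get $q_z(f)\le z\beta(\alpha)$. By Lemma \ref{lem:domain}, $f\in\dom$. Since $\int_Pf^2dx\to\Vol(P)$ as $z\to0$, we conclude that $\limsup\lambda(z)/z\le\beta(\alpha)/\Vol(P)$.

For the lower bound, choose real $f_z\in C_c^\infty(P^\circ)$ with $\int_Pf_z^2dx=1$ and $q_z(f_z)\le\lambda(z)+z^2$. Viewed as invariant functions on $\orb$, the $f_z$ have Dirichlet integrals tending to $0$, by the upper bound. Since $0$ is a simple isolated eigenvalue of $\Delta$, the $L^2$ distance from $f_z$ to the constants tends to $0$. Hence $f_z^2\to1/\Vol(P)$ in $L^1(P)$.

The Cauchy--Schwarz inequality gives $(\partial_\alpha f_z)^2\le H(\nabla f_z,\nabla f_z)\,V$, so
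\[
H(\nabla f_z,\nabla f_z)+z^2Vf_z^2\ \ge\ 2z|f_z\,\partial_\alpha f_z|\ =\ z\,|\partial_\alpha(f_z^2)| .
\]
For any smooth $\varphi:\bbR^n\to[-1,1]$, integration by parts now yields
\[
\frac{q_z(f_z)}{z}\ge\int_Pf_z^2\,\partial_\alpha\varphi\,dx\ \longrightarrow\ \frac{1}{\Vol(P)}\int_P\partial_\alpha\varphi\,dx=-\frac1{\Vol(P)}\sum_i(\alpha\cdot\nn_i)\int_{F_i}\varphi .
\]
Letting $\varphi$ approach $-\operatorname{sgn}(\alpha\cdot\nn_i)$ in $L^1(F_i)$ for each $i$, we obtain $\liminf\lambda(z)/z\ge\beta(\alpha)/\Vol(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shadow}]
Weyl's law gives $\Vol(P)$. Lemmas \ref{lem:interp} and \ref{lem:small} then give $\beta$ on $\bbZ^n$, and hence on $\bbR^n$ by homogeneity and continuity.
\end{proof}

\begin{exa}
For the quotient of the unit sphere by a rotation of order $m$, the polytope is an interval of length $2/m$, and $\beta(1)=2$. With $\alpha=1$ one has $\lambda(z)=mz(mz+1)$, whose slope at $0$ is $m=\beta(1)/\Vol(P)$.
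\end{exa}

\section{Hearing the labeled polytope}\label{sec:mainthm}

We first read off the data attached to each facet, and then assemble the facets.

\begin{prop}\label{spectral_data}
Among toric K\"ahler orbifolds without parallel facets, the equivariant spectrum determines
\begin{enumerate}
\item the area vectors $w_i$, each up to sign;
\item the corresponding labels $m_i$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The hyperplanes $w_i^\perp$ are distinct. So $\beta(\alpha)=\sum_i|\alpha\cdot w_i|$ fails to be differentiable exactly on their union, and its gradient jumps by $\pm2w_i$ across $w_i^\perp$. Now apply Theorem \ref{thm:shadow}.

(2) Fix $i$. By (1) we know $\nu_i$ and $\pm u_i$. Let $X$ be the vector field on $\orb$ generated by $u_i$, and put $h=|X|^2=H(u_i,u_i)$. We show that the distribution of $h$ is audible and that it determines $m_i$.

For $s\ge0$ the eigenvalues of $\Delta-sX^2$ are the known numbers $\lambda+s(\alpha\cdot u_i)^2$, where $(\lambda,\alpha)$ runs over the equivariant spectrum. The quadratic form of this operator is $\int_\orb|df|_{g_s}^2\,\mathrm{dvol}_g$, where $g_s$ is the metric dual to $g^{-1}+sX\otimes X$. We have $\mathrm{dvol}_{g_s}=\rho\,\mathrm{dvol}_g$ with $\rho=(1+sh)^{-1/2}$. The substitution $f=\rho^{1/2}v$ makes $\Delta-sX^2$ unitarily equivalent to $\Delta_{g_s}$ plus a smooth potential, and a smooth potential moves the eigenvalues by a bounded amount. Weyl's law for $g_s$ therefore determines
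\[
\int_P(1+sh)^{-1/2}\,dx .
\]
Differentiating at $s=0$ gives all the moments $\int_Ph^kdx$. By the Weierstrass approximation theorem these determine the measure $h_*(dx)$, and in particular $\Vol\{x\in P:h(x)<\epsilon\}$ for every $\epsilon>0$.

Almost every $x\in P$ is uniquely of the form $p+t\nn_j$, with $t=\dist(x,\partial P)$ and $p$ in the relative interior of a facet $F_j$. In these coordinates $dx=dp\,dt$, and for each $p$ all sufficiently small $t>0$ occur. By \eqref{eqn:bounds}, $h<\epsilon$ forces $t<\epsilon/c$. Now fix $p$ and apply Theorem \ref{thm:metric}(2). If $j\ne i$ then $u_i\notin\bbR u_j$, so $h(p)>0$ and no $t$ qualifies once $\epsilon$ is small. If $j=i$ then $h(p+t\nn_i)=2|u_i|t/m_i+O(t^2)$. Dominated convergence in $p$ gives
\begin{equation}\label{eqn:label}
\lim_{\epsilon\to0^+}\frac{\Vol\{h<\epsilon\}}{\epsilon}=\frac{m_i\nu_i}{2|u_i|}.
\end{equation}
Since $\nu_i$ and $|u_i|$ are known, so is $m_i$.
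\end{proof}

\begin{rem}\label{rem:heat}
In \S5 of the arXiv version of \cite{dgs2}, the volume $\nu$ and the label $m$ of a facet are both read from the leading heat coefficient of the rotation by an angle $r$ about that facet. Up to a known factor, this coefficient is
\[
\frac{\nu}{m}\sum_{l}\frac1{2-2\cos\big((r+2\pi l)/m\big)},
\]
and the sum is taken there over $1\le l\le m-1$. The term $l=0$ must be included too; for $m=1$ it is the whole of Donnelly's coefficient. With it, the expression equals $m\nu/(2-2\cos r)$. So this coefficient, like \eqref{eqn:label}, sees only the product $m\nu$, and a second invariant such as $\beta$ is needed. Our proof does not depend on this remark.
\end{rem}

To assemble the facets we use the uniqueness half of a classical theorem.

\begin{thm}[Minkowski; see {\cite[Thm.~2]{Klain}}]\label{thm:Mink}
Two $n$-dimensional convex polytopes in $\bbR^n$ with the same area vectors are translates of each other.
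\end{thm}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Let $\orb'$ have the equivariant spectrum of $\orb$, and suppose that its polytope $P'$ has no parallel facets. By Proposition \ref{spectral_data} we can number the facets of $P'$ so that $w_i'=\pm w_i$ and $m_i'=m_i$. With $I=\{i:w_i'=w_i\}$,
\[
2\sum_{i\in I}w_i=\sum_{i=1}^dw_i+\sum_{i=1}^dw_i'=0 .
\]
Since $P$ has no subpolytopes, $I$ is $\{1,\dots,d\}$ or empty. By Theorem \ref{thm:Mink}, $P'$ is a translate of $P$ or of $-P$, and the labels agree. Theorem \ref{thm:LT} finishes the proof.
\end{proof}

Both choices occur. Composing the action with $\theta\mapsto-\theta$ replaces $P$ by $-P$, and it preserves the equivariant spectrum because complex conjugation exchanges the weights $\pm\alpha$. In particular the two choices have the same underlying symplectic orbifold.

It remains to justify the word ``generic.'' The condition does not involve the labels or the metric, so this is a question about polytopes.

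\begin{lemma}
For $n\ge2$, the generic polytopes are open and dense among the simple polytopes in $\bbR^n$ with $d$ facets and rational normal directions.
\end{lemma}

\begin{proof}
After a translation, any such polytope is $P_a=\{x:a_i\cdot x\le1,\ i=1,\dots,d\}$ for some $a\in(\bbR^n)^d$. The set $U$ of all real $a$ for which $P_a$ is a simple polytope with $d$ facets is open. Let $W=\{w\in(\bbR^n)^d:\sum_i w_i=0\}$, and map $U$ to $W\times\bbR^n$ by sending $a$ to the area vectors and the centroid of $P_a$. This map is continuous, and it is injective by Theorem \ref{thm:Mink}. Both spaces have dimension $nd$, so it is open by invariance of domain.

Since $n\ge2$ and $d\ge3$, the $w$ having two linearly dependent entries or a vanishing proper nonempty subsum form a proper algebraic subset of $W$. The corresponding $a$ therefore form a closed nowhere dense subset of $U$. Its complement is open and dense, so the rational points of that complement are dense in $U$.
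\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab2} M. Abreu, \emph{K\"ahler metrics on toric orbifolds}, J. Differential Geom. \textbf{58} (2001), 151--187.

\bibitem{Ab1} M. Abreu, \emph{K\"ahler geometry of toric manifolds in symplectic coordinates}, Fields Inst. Commun. \textbf{35} (2003), 1--24.

\bibitem{ACGT} V. Apostolov, D. Calderbank, P. Gauduchon and C. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry, II: Global classification}, J. Differential Geom. \textbf{68} (2004), 277--345.

\bibitem{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{CPS} B. Colbois, L. Provenzano and A. Savo, \emph{Isoperimetric inequalities for the magnetic Neumann and Steklov problems with Aharonov--Bohm magnetic potential}, arXiv:2201.11100.

\bibitem{DN} T. Daud\'e and F. Nicoleau, \emph{Inverse scattering at fixed energy in de Sitter--Reissner--Nordstr\"om black holes}, arXiv:1004.1466.

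\bibitem{Don} H. Donnelly, \emph{Spectrum and the fixed point sets of isometries I}, Math. Ann. \textbf{224} (1976), 161--170.

\bibitem{dggw} E. Dryden, C. Gordon, S. Greenwald and D. Webb, \emph{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math. J. \textbf{56} (2008), 205--238.

\bibitem{dgs1} E. Dryden, V. Guillemin and R. Sena-Dias, \emph{Hearing Delzant polytopes from the equivariant spectrum}, Trans. Amer. Math. Soc. \textbf{364} (2012); arXiv:0908.0727.

\bibitem{dgs2} E. Dryden, V. Guillemin and R. Sena-Dias, \emph{Equivariant inverse spectral theory and toric orbifolds}, Adv. Math. \textbf{231} (2012); arXiv:1107.0986.

\bibitem{dgs3} E. Dryden, V. Guillemin and R. Sena-Dias, \emph{Semi-classical weights and equivariant spectral theory}, Adv. Math. \textbf{299} (2016); arXiv:1401.8285.

\bibitem{Fa} C. Farsi, \emph{Orbifold spectral theory}, Rocky Mountain J. Math. \textbf{31} (2001), 215--235.

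\bibitem{Gu} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. \textbf{40} (1994), 285--309.

\bibitem{Klain} D. Klain, \emph{The Minkowski problem for polytopes}, Adv. Math. \textbf{185} (2004), 270--288.

\bibitem{LT} E. Lerman and S. Tolman, \emph{Hamiltonian torus actions on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4201--4230.

\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) \textbf{14} (1977), 285--299.

\bibitem{Regge} T. Regge, \emph{Introduction to complex orbital momenta}, Nuovo Cimento \textbf{14} (1959), 951--976.

\bibitem{Rudin} W. Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{SD} R. Sena-Dias, \emph{Critical K\"ahler toric metrics for the invariant first eigenvalue}, arXiv:1708.04077.

\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

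\end{thebibliography}

\end{document}
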